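# A helical momentum-dependent optical lattice with a provable Mott transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a sequence of Raman pulses creates an optical lattice whose depth and position are set by the magnitude and direction of the atoms' transverse momentum. In the earlier proposal of Chen, Yao, Haber and Bigelow, no momentum switches the lattice off, and the Mott transition was located numerically in a one-dimensional reduction. Our lattice vanishes exactly at zero momentum, and its sensitivity to momentum can be raised by an arbitrary factor. For the time-averaged Hamiltonian of interacting bosons in a three-dimensional tube, we prove that the gas is compressible at zero momentum and a gapped Mott insulator at large momentum. The proof uses neither a tight-binding model nor a frozen transverse mode. Rotating the momentum pumps an integer number of atoms per revolution at finite speed.

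***Introduction.—*** Light-induced gauge potentials exert velocity-dependent forces on neutral atoms [1]. They arise for dark states in standing waves [2], and they can be assembled by time averaging over pulse sequences [3]. Chen *et al.* [4] used a modulated Raman standing wave to propose a transverse-momentum-dependent optical lattice (TMDOL). After freezing the transverse motion in a Gaussian, they found a momentum-driven superfluid–Mott transition by strong-coupling expansion and quantum Monte Carlo.

That lattice responds to one momentum component, has a fixed sensitivity, and contains a static part that no momentum cancels. Its transition also lacks a proof. Rigorous results on bosonic Mott phases, such as Ref. [5], treat lattice models and do not cover a continuum gas whose gauge field couples longitudinal and transverse motion.

In this letter we remove these limitations. Flashing the two halves of the standing wave in turn, with one extra beam, gives a purely helical gauge potential. We prove that transverse momentum drives the resulting three-dimensional gas into a Mott phase. The closest analogue is the helical wire of Qi and Zhang [6], in which a transverse electric field opens a band gap and its rotation drives a Thouless pump [7]. Here momentum replaces the field, the tube is straight, and the gap comes from interactions.

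***Theoretical formalism.—*** We set $\hbar=2M=k_L=1$, so the recoil energy is $E_r=1$ and the lattice period is $\pi$. Write $\mathbf r=(y,z)$. Consider

$$H=p^2+V_{\rm ext}+\delta|{\downarrow}\rangle\langle{\downarrow}|+H_d(t),\qquad H_d=\frac{\Omega(t)}2e^{i(r_j\pm X_j)}|{\downarrow}\rangle\langle{\uparrow}|+{\rm h.c.}\tag{1}$$

Here $j=y$ or $z$, $X_y=x$ and $X_z=x-\pi/4$. Driving both signs together with $j=z$ gives the coupling of Ref. [4].

We instead apply one sign at a time. A *block* consists of a $\pi/2$ pulse of one sign, a $\pi/2$ pulse of the other sign, a hold, and the inverse pulses in reverse order. One period contains eight equal blocks, covering both $j$, both orders and both overall signs of $\Omega$.

As in Ref. [4], we keep the zeroth Fourier component of the Hamiltonian in the Floquet basis. It conserves spin. For a suitable $\delta$, its spin-up part is, up to constants (Sec. S1),

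$$h=p_x^2+[\mathbf p_\perp+\mathbf A(x)]^2+V_{\rm ext},\qquad \mathbf A=\frac\kappa4(\cos2x,\ \sin2x).\tag{2}$$

This form holds for any pulse duration, and $\kappa\to1$ for short pulses. Since $|\mathbf A|$ is constant, the lattice is

$$V(x,\mathbf p_\perp)=\frac\kappa2\,|\mathbf p_\perp|\cos(2x-\arg\mathbf p_\perp).\tag{3}$$

It is exactly sinusoidal and has no static part.

With the $z$ blocks alone, the depth per unit momentum is $2\kappa$, compared with $1.40$ for the momentum-dependent term in Ref. [4]. The value 2 is the largest possible when all transitions transfer the same transverse momentum $\hbar k_L$. Adding short $\pi$ pulses, as in large-momentum-transfer interferometry [8], lifts this limit: Eq. (2) then holds with $\kappa=2l+1$ for any even $l$.

***Many-body Hamiltonian.—*** Confine spin-up bosons to a tube along $x$ that moves with transverse velocity $2\mathbf P$, so that $\mathbf P$ is the momentum per atom. A Galilean transformation gives, exactly and up to a constant,

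$$H_{\mathbf P}=\sum_i\Big[p_x^2+(\mathbf p_\perp+\mathbf A)^2+V_\perp(\mathbf r)+\Phi(x)+2\mathbf P\cdot\mathbf A\Big]_i+\sum_{i<k}w_{ik}.\tag{4}$$

An accelerating tube adds $\sum_i\dot{\mathbf P}\cdot\mathbf r_i$. For the helix, $\Phi=0$. The effective Hamiltonian of Ref. [4] also has this form, with

$$A_y=0,\quad A_z=\tfrac12[1-J_0(a_0\cos x)],\quad \Phi=A_z-A_z^2+\tfrac18a_0^2\sin^2x.\tag{5}$$

We make three assumptions.

- The tube has $L$ periods, with periodic boundary conditions in $x$.
- $V_\perp\ge0$ is radial and bounded, with a hard wall at $|\mathbf r|=\rho$.
- The interaction $w\ge0$ is radial, spin independent and $C^2$, with $w(0)>0$ and range below $\pi/4$. Its strength is arbitrary.

Let $e_\perp$ be the lowest eigenvalue of $p_\perp^2+V_\perp$.

The gauge factor $e^{-i\mathbf A\cdot\mathbf r}$ removes $\mathbf A$ from the transverse kinetic energy and replaces $p_x$ by $p_x-\mathbf A'\cdot\mathbf r$. As $\rho\to0$, the longitudinal potential therefore tends to $\Phi+2\mathbf P\cdot\mathbf A$. For Eq. (5), this lies below the frozen-Gaussian potential of Ref. [4] (at $\bar k_z=P_z$) by $A_z^2$, which reaches $0.49E_r$ at $a_0=4$. Tight confinement thus does not justify freezing the transverse mode, and we work with Eq. (4) itself.

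***Phase diagram.—*** Let $E(N,L)$ be the ground-state energy. The limit $e_P(n)=\lim E(N,L)/L$ at filling $n=N/L$ exists and is convex by the standard subadditivity argument [9]. The Mott gap is $\Delta_P(n)=e_P'(n^+)-e_P'(n^-)$. We measure the chemical potential from the bottom $\varepsilon_P$ of the one-body spectrum, $\tilde\mu=\mu-\varepsilon_P$.

Let $\mathcal E_m$ be the ground-state energy of $m$ bosons in the two-dimensional cross section, with one-body operator $p_\perp^2+V_\perp-e_\perp$ and pair potential $w$ at zero longitudinal separation. For all $\tilde\mu>0$ outside a discrete set, $\mathcal E_m-\tilde\mu m$ has a unique minimizer $m=\nu\ge1$. In particular, $\nu=1$ on the nonempty interval $0<\tilde\mu<\mathcal E_2/2$ (Sec. S3).

**Theorem.** *Take Eq. (4) with the helix (2) and any $\kappa>0$.*

*(a) At $\mathbf P=0$, the chemical potential $e_0'(n)$ exists and is locally Lipschitz at every $n>0$. The compressibility is therefore bounded below, and there is no Mott plateau. Currents persist: in any state with energy $e_\perp+\mathcal W$ per atom, the mean velocity along $x$ never changes by more than $2\kappa\rho+8\rho^2\mathcal W$. For $|\mathbf P|\le1$, we have $\Delta_P(n)\le C_n|\mathbf P|^{1/2}$.*

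*(b) Let $I$ be a compact interval of $\tilde\mu>0$ on which the minimizer $\nu$ is unique. There is a $P_0$ such that, for $|\mathbf P|\ge P_0$, $\tilde\mu\in I$ and all large $L$, the operator $H_{\mathbf P}-\mu N$ has a unique ground state. This state has $N=\nu L$, a gap bounded below independently of $L$, and exponentially decaying correlations.*

*(c) Fix $|\mathbf P|\ge P_0$ and rotate $\mathbf P$ at angular frequency $\omega$. For $0<|\omega|\le\omega_0$, with $\omega_0>0$ independent of $L$, the state in (b) continues to an exact solution of the Schrödinger equation that is periodic up to a phase. It transports $\nu$ atoms per revolution, with relative error at most $4/(L|\omega|)$.*

Part (b) also holds for the lattice (5) of Ref. [4] at large positive $P_z$, for every $a_0>0$. It holds at large negative $P_z$ if $a_0<3.83$.

The theorem gives a transition in the $(|\mathbf P|,\tilde\mu)$ plane, the plane studied in Ref. [4]. Fix any $\tilde\mu\in I$ other than the single value $e_0'(\nu)-\varepsilon_0$. The filling then differs from $\nu$ for all small $|\mathbf P|$ (Sec. S2) and equals $\nu$ for $|\mathbf P|\ge P_0$. *The gas enters the Mott phase at a finite, nonzero momentum.* As $|\mathbf P|\to\infty$, the lobes cover every $\tilde\mu>0$ outside a discrete set.

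In a thin tube, the usual contact reduction [10] gives the Lieb–Liniger gas in a sinusoidal lattice of depth $\kappa|\mathbf P|$. Known phase boundaries [11] then apply directly, and the critical momentum falls as $1/\kappa$. For impenetrable bosons, the Bose–Fermi map [12] makes lobe $\nu$ the $\nu$th gap of Mathieu's equation with $q=\kappa|\mathbf P|/4$. At small momentum this gives [13]

$$\Delta_P(\nu)\simeq\frac{8}{[(\nu-1)!]^2}\Big(\frac{\kappa|\mathbf P|}{16}\Big)^{\nu}.\tag{6}$$

***Experimental implementation.—*** The couplings (1) need two separately switched beams along $\pm x$, one beam along $z$ and one along $y$. They should address an isolated pair of hyperfine states. No standing wave is ever present, so no spatially modulated light shift has to be compensated.

The pulse area per period $T$ is $16\pi$. Square pulses occupy a fraction $D=16\pi/(\Omega T)$ of the time and give $\kappa=1-D+D/\pi$. For example, $D=1/2$ gives $\kappa=0.66$. The drive frequency $2\pi/T$ must be large compared with the motional frequencies, including the transverse one.

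For $^{87}$Rb at 791 nm, one unit of $\mathbf P$ corresponds to 5.8 mm/s. Rotating $|\mathbf P|=6$ at 100 Hz moves the tubes on a circle of radius 55 μm. The pump should appear as a displacement of the cloud by one lattice period per revolution.

***Conclusion.—*** We constructed a TMDOL that vanishes at zero momentum, responds to both transverse components and has adjustable sensitivity. For interacting bosons in three dimensions, we proved that momentum drives a compressible gas into a Mott insulator and that rotating it pumps quantized charge.

The theorem concerns the time-averaged Hamiltonian, and we have not estimated drive heating or photon scattering. The threshold $P_0$ is not explicit. At fixed integer filling we prove that the gap vanishes at $\mathbf P=0$ and closes continuously there. We do not prove the finite superfluid window expected at weak coupling.

---

# Supplemental Material

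We derive the Floquet Hamiltonian in Sec. S1 and prove parts (a), (b) and (c) in Secs. S2, S3 and S4. The positive constants $c,C$ never depend on $L$, $N$ or $|\mathbf P|$. Operator inequalities are meant as quadratic forms, and $|X|\le Y$ means $-Y\le X\le Y$.

## S1. Zeroth-order Floquet Hamiltonian

Let $i\partial_tU=H_dU$, with $U=1$ between blocks. In the Floquet basis,

$$H_F=U^\dagger\big(p^2+V_{\rm ext}+\delta|{\downarrow}\rangle\langle{\downarrow}|\big)U.$$

The spin-independent interaction commutes with $U$. Reversing $\Omega$ replaces $H_F$ by $\sigma_3H_F\sigma_3$, so the time average is diagonal in spin.

Set $u=U|{\uparrow}\rangle$, $n_\downarrow=|u_\downarrow|^2$ and $\mathbf a=-iu^\dagger\nabla u$. Then

$$\langle{\uparrow}|H_F|{\uparrow}\rangle=p^2+\mathbf p\cdot\mathbf a+\mathbf a\cdot\mathbf p+|\nabla u|^2+\delta n_\downarrow+V_{\rm ext}.\tag{S1}$$

Take the order $(+,-)$ and write $X=X_j$. Let $2\beta(t)$ and $2\alpha(t)$ be the accumulated areas of the first and second pulses. Then

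$$u_\uparrow=\cos\alpha\cos\beta-\sin\alpha\sin\beta\,e^{2iX},\qquad u_\downarrow=-ie^{ir_j}\big(\sin\alpha\cos\beta\,e^{-iX}+\cos\alpha\sin\beta\,e^{iX}\big).$$

Define $n_0=\sin^2\!\alpha\cos^2\!\beta+\cos^2\!\alpha\sin^2\!\beta$ and $\sigma=\frac12\sin2\alpha\sin2\beta$. Differentiation gives

$$a_j=n_\downarrow=|\partial_ju|^2=n_0+\sigma\cos2X,\qquad |\partial_xu|^2=4\sin^2\!\alpha\sin^2\!\beta+n_0-\sigma\cos2X.\tag{S2}$$

Hence $|\nabla u|^2$ is independent of position at every instant.

The component $a_x$ is even in $X$. The opposite pulse order is the substitution $X\to-X$, which reverses $a_x$ and preserves (S2). Thus $a_x$ averages to zero.

Averaging over time and over $j$ gives

$$\overline{\mathbf a}_\perp=\tfrac12\bar n_0(1,1)+\mathbf A(x),\qquad \kappa=\overline{\sin2\alpha\sin2\beta}.$$

Completing the square in (S1) leaves the scalar potential

$$\delta\,\overline{n_\downarrow}-|\overline{\mathbf a}_\perp|^2=(\delta-\bar n_0)(A_y+A_z)+{\rm const}.$$

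Choosing $\delta=\bar n_0$ and gauging away the constant part of $\overline{\mathbf a}_\perp$ proves Eq. (2).

With the $z$ blocks alone and $\delta=0$, the lattice is $\kappa p_z\cos2X_z$. Any drive with the single transverse transfer $\hat z$ has $a_z=n_\downarrow\in[0,1]$. The depth of $2p_z\bar a_z$ is therefore at most $2|p_z|$.

To raise $\kappa$, note that a microwave $\pi$ pulse followed by a Raman $\pi$ pulse gives $e^{-i(r_j\pm X)\sigma_3}$, up to a phase. An even number $l$ of such pairs with alternating signs gives $e^{-ilr_j\sigma_3}$. Apply this kick at the start of each hold and undo it at the end.

For instantaneous pulses, $a_j$ becomes $(2l+1)n_\downarrow-l$, $a_x$ is unchanged, and $|\nabla u|^2$ gains $l^2+2ln_\downarrow$. The averaged scalar potential is again a constant plus a multiple of $A_y+A_z$, which $\delta$ cancels. This gives Eq. (2) with $\kappa=2l+1$.

## S2. The gas near zero momentum

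We will use one property of the interaction repeatedly. Divide a fixed bounded region into boxes so small that $w\ge w(0)/2$ within each. By Cauchy–Schwarz, $m$ atoms in that region have

$$\sum_{i<k}w_{ik}\ge cm^2-Cm.\tag{S3}$$

Let $\Lambda=yp_z-zp_y$, and let $\mathcal R(\vartheta)$ be the rotation of the transverse plane. Since $\mathbf A(x+\vartheta/2)=\mathcal R(\vartheta)\mathbf A(x)$, the Hamiltonian at $\mathbf P=0$ commutes with the screw generator

$$K=\sum_i(p_x+2\Lambda)_i.$$

**Compressibility.** Let $s=L'/L\in[\frac12,\frac32]$, with $L'$ an integer. The twisted dilation

$$(x,\mathbf r)\mapsto\big(sx,\ \mathcal R(2(s-1)x)\,\mathbf r\big)$$

maps the ring of $L$ periods onto the ring of $L'$ periods, because the total twist is $2\pi(L'-L)$. It also carries $\mathbf A(x)$ to $\mathbf A(sx)$. The Hamiltonian on the second ring is therefore unitarily equivalent to the following operator on the first:

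$$H^{(s)}=\sum_i\Big[\frac{(p_x-2(s-1)\Lambda)^2}{s^2}+(\mathbf p_\perp+\mathbf A)^2+V_\perp\Big]_i+\sum_{i<k}w\big(sx_{ik},\ \mathcal R(2(s-1)x_{ik})\mathbf r_i-\mathbf r_k\big).$$

Here $x_{ik}$ is the longitudinal separation.

The second $s$-derivative of the kinetic term is bounded by $C\sum_i(p_x^2+\Lambda^2)_i$, and $\Lambda^2\le\rho^2p_\perp^2$. That of the interaction is bounded by $C$ times the number of pairs with $|x_{ik}|\le\pi/2$, which (S3) controls. Hence

$$|\partial_s^2H^{(s)}|\le C(H^{(1)}+N).$$

Use the ground state of $H^{(1)}$ as a trial state at $s=1\pm k/L$, with $k\le L/2$ an integer. The first-order terms cancel in the sum, leaving

$$E(N,L+k)+E(N,L-k)-2E(N,L)\le C(k/L)^2\,[E(N,L)+N].$$

In the thermodynamic limit, the energy per atom $e_0(n)/n$ is a convex function of $1/n$, and this inequality bounds its second differences quadratically. It therefore has a locally Lipschitz derivative, and so does $e_0$.

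**Closing of the gap.** The bound $|2\mathbf P\cdot\mathbf A|\le\kappa|\mathbf P|/2$ gives $|e_P(n)-e_0(n)|\le\kappa|\mathbf P|n/2$. By convexity, for $0<\tau\le n/2$,

$$e_P'(n^+)\le\frac{e_P(n+\tau)-e_P(n)}\tau\le e_0'(n)+C_n\Big(\tau+\frac{|\mathbf P|}\tau\Big).$$

The same argument bounds $e_P'(n^-)$ from below. With $\tau=n|\mathbf P|^{1/2}/2$, both derivatives lie within $C_n|\mathbf P|^{1/2}$ of $e_0'(n)$. This proves the bound on $\Delta_P$.

Since $\varepsilon_P\to\varepsilon_0$, it also shows that any $\tilde\mu\ne e_0'(\nu)-\varepsilon_0$ lies outside lobe $\nu$ for small $|\mathbf P|$.

**Persistent currents.** Use the gauge with longitudinal kinetic term $(p_x-\mathbf A'\cdot\mathbf r)^2$. Since $\mathbf A\cdot\mathbf r$ is screw invariant, $K$ keeps its form. The mean velocity is

$$\bar v=\frac2N\Big\langle K-\sum_i(2\Lambda+\mathbf A'\cdot\mathbf r)_i\Big\rangle.$$

We have $|\mathbf A'\cdot\mathbf r|\le\kappa\rho/2$. The eigenvalues of $\Lambda$ are integers, and the centrifugal energy is at least $\Lambda^2/\rho^2$, so

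$$|\Lambda|\le\Lambda^2\le\rho^2(p_\perp^2+V_\perp-e_\perp).$$

All other terms of the Hamiltonian are nonnegative. Energy conservation then gives $|\bar v-2\langle K\rangle/N|\le\kappa\rho+4\rho^2\mathcal W$ at all times. As $K$ is conserved, part (a) follows. ∎

## S3. The Mott phase

We first check the claims about $\mathcal E_m$. We have $\mathcal E_0=\mathcal E_1=0$, and $\mathcal E_2>0$ because the two-body ground state is positive and $w(0)>0$. Distributing the one-body terms over pairs and using $w\ge w/(m-1)$ gives $\mathcal E_m\ge m\mathcal E_2/2$ for $m\ge2$. By (S3), only finitely many $m$ compete when $\tilde\mu$ is bounded. The claims follow.

We prove (b) for any smooth $\pi$-periodic $\mathbf A$ and $\Phi$ for which, after a shift of $x$,

$$2\mathbf P\cdot\mathbf A=\lambda v(x)+{\rm const},\qquad\lambda\propto|\mathbf P|.$$

Here $v\ge0$ must be even, vanish only on $\pi\mathbb Z$, and satisfy $v''(0)>0$. The cases in the main text are:

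- the helix, with $v=\sin^2x$ after a screw motion;
- Eq. (5) with $P_z>0$, where $v=1-J_0(a_0\sin x)$;
- Eq. (5) with $P_z<0$ and $a_0<3.83$, where $v=J_0(a_0\cos x)-J_0(a_0)$.

A constant gauge transformation and an energy shift let us take $\mathbf A(0)=0$ and $\Phi(0)=0$ in the remaining terms. Let $d(x)={\rm dist}(x,\pi\mathbb Z)$. Below, $\eta$ denotes quantities bounded by $C\lambda^{-1/4}$, and $d\Gamma$ denotes second quantization.

### Step 1: folding the tube into cells

We use the folding of Coifman and Meyer [14]. Del Vecchio, Fröhlich and Pizzo [15] use a lattice version of it to prove a gap for weakly interacting fermions.

Cell $j$ is $|x-j\pi|<\pi/2$, and its right boundary is $b_j=j\pi+\pi/2$. Choose a smooth $\theta(s)$ equal to $\pi/4$ near $s=0$ and to $0$ for $s\ge\pi/8$. Define a unitary $F$ by

$$\begin{pmatrix}(F\psi)(b_j-s)\\(F\psi)(b_j+s)\end{pmatrix}=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}\begin{pmatrix}\psi(b_j-s)\\\psi(b_j+s)\end{pmatrix},\qquad0<s<\frac\pi8,$$

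and by $F\psi=\psi$ elsewhere.

Continuity of $\psi$ at $b_j$ becomes $(F\psi)(b_j^+)=0$. The form domain thus becomes a direct sum over cells, with a Dirichlet condition at each left end and none at each right end. The operator $F$ commutes with $v$, $d$ and $p_\perp^2+V_\perp$. In the kinetic form it replaces $\partial_s$ by $\partial_s+\theta'J$, where $J$ is a constant antisymmetric matrix.

Let $h_x=p_x^2+\lambda v$ on one cell, with ground state $\xi$. Let $\mathfrak h=h_x+p_\perp^2+V_\perp-\varepsilon'$, with $\varepsilon'$ chosen so that its lowest eigenvalue is zero. The folded one-body Hamiltonian is

$$\bigoplus_j(\mathfrak h+\varepsilon')+\sum_jt_j.$$

The operator $t_j$ acts on cells $j$ and $j+1$. It contains the $\theta'$ terms at $b_j$, which are of first order in $p_x$ and supported in $d\ge3\pi/8$. It also contains the folded operator $2\mathbf A\cdot\mathbf p_\perp+\mathbf A^2+\Phi$ on $j\pi<x<(j+1)\pi$, whose coefficients are bounded by $Cd$.

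Standard single-well estimates [17] show that $h_x$ has lowest eigenvalue $O(\sqrt\lambda)$ and gap at least $c\sqrt\lambda$. They also give $\|d\,\xi\|\le\eta$, with $\xi$ and $\xi'$ exponentially small in $L^2(d\ge\pi/8)$. Together with $v\ge cd^2$, these imply

$$p_x^2\le C\lambda^{1/2}(\mathfrak h+1),\quad p_\perp^2\le C(\mathfrak h+1),\quad d^2\le C\lambda^{-1/2}(\mathfrak h+1),\quad \mathbb 1_{d\ge\pi/8}\le C\lambda^{-1}(\mathfrak h+1).\tag{S4}$$

For the last bound, split off the component along $\xi$ and use $h_x\le C\mathfrak h$ on the remainder.

Cauchy–Schwarz now gives

$$|t_j|\le\eta(\mathfrak h+1),\qquad\|t_j(\xi\otimes g)\|\le\eta\|g\|_{H^1},\tag{S5}$$

for any transverse function $g$ and $\xi$ in either cell. In particular, $|\varepsilon_P-\varepsilon'|\le\eta$. We absorb this difference into $t_j$.

### Step 2: splitting the interaction

Call $d<\pi/8$ the *core* of a cell, and $|x-b_j|\le3\pi/8$ the *barrier* $B_j$. The range of $w$ is below $\pi/4$. An interacting pair with one atom in a core therefore lies in a single cell and outside the folds. Such pairs give on-site terms $W_j^c$, which $F$ leaves unchanged. Every other interacting pair lies in a single barrier, and these give terms $W_j^B$.

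Let $m_j^\pm$ count the atoms of cell $j$ to the right and left of its core. Define

$$Q_j^\pm=m_j^\pm(m_j^\pm-1),\qquad Q_j^B=Q_j^++Q_{j+1}^-,\qquad w_*=\max w.$$

The barrier population $m=m_j^++m_{j+1}^-$ is unchanged by $F$, and $Q_j^B\le m^2\le2Q_j^B+2m$. By (S3),

$$cQ_j^B-Cm\le W_j^B\le w_*(Q_j^B+m).$$

Consequently there is a $\zeta_0<1$, independent of $\lambda$, such that

$$|W_j^B-w_*Q_j^B|\le\zeta_0w_*Q_j^B+Cm.\tag{S6}$$

### Step 3: an on-site reference Hamiltonian

Let $n_j$ be the cell population and $\mathcal E_*=\mathcal E_\nu-\tilde\mu\nu\le0$. Let $W_j^0$ be the interaction among all atoms of the cell with their longitudinal separations set to zero. Define

$$G_j=d\Gamma(\mathfrak h)-\tilde\mu n_j-\mathcal E_*+\begin{cases}W_j^0,&n_j\le n_*,\\ W_j^c+w_*(Q_j^++Q_j^-),&n_j>n_*.\end{cases}$$

To fix $n_*$, put $m=m_j^++m_j^-$. Equations (S4) and (S3) give

$$d\Gamma(\mathfrak h)\ge c\lambda m-n_j,\qquad W_j^c\ge c(n_j-m)^2-C(n_j-m).$$

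For any $M$ and all large $\lambda$, their sum is at least $Mn_j-C_M$. Take $M=2+\max I$ and $n_*\ge\max(\nu,C_M)$. In the sectors $n_j>n_*$ we then have

$$G_j\ge n_j+w_*(Q_j^++Q_j^-).$$

For $n_j\le n_*$, longitudinal and transverse motion separate, and the lowest energy is $\mathcal E_{n_j}-\tilde\mu n_j-\mathcal E_*$. The unique ground state of $G_j$ is therefore $\Psi=\xi^{\otimes\nu}\otimes\chi_\nu$, where $\chi_\nu$ is the nondegenerate transverse $\nu$-body ground state.

Write $\tilde Q_j^\pm=Q_j^\pm\mathbb 1_{n_j>n_*}$. For some $\gamma>0$, uniformly in large $\lambda$ and $\tilde\mu\in I$,

$$G_j\ge\gamma(1-|\Psi\rangle\langle\Psi|),\qquad G_j\ge w_*(\tilde Q_j^++\tilde Q_j^-),\qquad d\Gamma(\mathfrak h+1)\le C(G_j+1).\tag{S7}$$

### Step 4: the perturbation

Up to a constant, the folded operator $H_{\mathbf P}-\mu N$ equals $\sum_j(G_j+\phi_j)$, with

$$\phi_j=d\Gamma(t_j)+W_j^B-w_*Q_j^B+D_j,\qquad D_j=\big[W_j^c+w_*(Q_j^++Q_j^-)-W_j^0\big]\mathbb 1_{n_j\le n_*}.$$

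Since $w$ is Lipschitz and $n_*$ is fixed, $D_j$ and $Q_j^\pm-\tilde Q_j^\pm$ are functions bounded by $C\sum_id(x_i)$. By (S4), $d\le\eta(\mathfrak h+1)$. Combining (S4)–(S7) gives

$$|\phi_j|\le\zeta_0w_*(\tilde Q_j^++\tilde Q_{j+1}^-)+\eta(G_j+G_{j+1}+1).\tag{S8}$$

We also have $\|\phi_j\,\Psi\otimes\Psi\|\le\eta$. For $d\Gamma(t_j)$ this follows from (S5), and for $D_j$ from $\|d\,\xi\|\le\eta$. The operator $W_j^B-w_*Q_j^B$ is bounded at fixed particle number and vanishes when the barrier is empty, so its contribution is exponentially small.

Let $\Pi$ project onto the complement of $\Psi\otimes\Psi$ in the two cells. Set $\phi_j^r=\Pi\phi_j\Pi$ and $\phi_j^b=\phi_j-\phi_j^r$. Then

$$\|\phi_j^b\|\le3\|\phi_j\,\Psi\otimes\Psi\|\le\eta.$$

The operators $\tilde Q_j^\pm$ annihilate $\Psi$, and $\Pi\le(G_j+G_{j+1})/\gamma$. Hence (S7) and (S8) give, for every set $S$ of bonds,

$$\Big|\sum_{j\in S}\phi_j^r\Big|\le(\zeta_0+\eta)\sum_jG_j.\tag{S9}$$

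### Step 5: stability

We use the following result of Yarotsky (Ref. [16], Theorem 2 and the remark after it), stated for nearest neighbors on a ring.

> Let the site Hilbert spaces be possibly infinite dimensional, and let all terms be translation invariant. Let $H^{\rm cl}=\sum_jh_j$, where $h_j$ acts on sites $j,j+1$, is diagonal in a product basis containing $\Psi\otimes\Psi$, annihilates this vector, and is at least 1 on its complement. Let $\phi_j^r$ and $\phi_j^b$ be symmetric forms on the same sites, with $|\sum_{j\in S}\phi_j^r|\le\zeta H^{\rm cl}$ for every $S$ and some $\zeta<1$. There is a $\beta_0(\zeta)>0$ such that, if $\|\phi_j^b\|\le\beta_0$, then $H^{\rm cl}+\sum_j(\phi_j^r+\phi_j^b)$ has a unique ground state and a gap uniform in the volume. This state has a thermodynamic limit with exponentially decaying correlations of bounded local observables.

Multiply our Hamiltonian by $2/\gamma$. Take $h_j=(G_j+G_{j+1})/\gamma$ and $\zeta=(1+\zeta_0)/2$. For large $\lambda$, the hypotheses hold with room to spare.

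They also hold when every $\phi_j$ is multiplied by $\tau\in[0,1]$. The ground state is then nondegenerate and continuous in $\tau$, and $N$ is conserved. Hence $N$ keeps its value $\nu L$ from $\tau=0$. Finally, $F$ only mixes neighboring cells, so exponential decay carries over to the original observables. This proves part (b). ∎

## S4. Pumping at finite speed

Let $\mathbf P(t)=\mathcal R(\omega t)\mathbf P(0)$, and include the inertial term $\dot{\mathbf P}\cdot\mathbf r$. With $\mathcal S(\vartheta)=e^{-i\vartheta K/2}$, screw symmetry gives

$$H(t)=\mathcal S(\omega t)H(0)\mathcal S(\omega t)^\dagger.$$

Every eigenvector $\psi$ of

$$H_{\rm rot}=H_{\mathbf P(0)}+\sum_i\Big[\dot{\mathbf P}(0)\cdot\mathbf r-\omega\Lambda-\frac\omega2p_x\Big]_i$$

with eigenvalue $E$ therefore yields an exact solution $e^{-iEt}\mathcal S(\omega t)\psi$.

The added terms are one-body operators of at most first order, with coefficients $O(\omega)$. Split them symmetrically with a smooth periodic partition of unity whose members overlap only inside the cores. Each piece then acts on two adjacent cells after folding and can be added to $t_j$.

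At fixed $\lambda$, this raises $\eta$ in (S5) by $O(\omega)$. Section S3 thus applies for $|\omega|\le\omega_0$, with $\omega_0$ independent of $L$. It gives a unique gapped ground state $\psi$ with $N=\nu L$, continuous in $\omega$. By uniqueness, $\psi$ is invariant up to a phase under $\mathcal S(2\pi)$, which is translation by one period. The solution is therefore periodic up to a phase.

To find the current, we use Bloch's argument [18]. Up to a constant, $p_x$ enters $H_{\rm rot}$ only through $\sum_i(p_x-\omega/4)_i^2$. The trial states $e^{\pm2i\sum_kx_k/L}\psi$ cannot have lower energy than $\psi$, so

$$\Big|\Big\langle\sum_i(p_x-\omega/4)_i\Big\rangle\Big|\le\frac NL.$$

Since $\sum_ip_{x,i}$ commutes with $\mathcal S$, the mean velocity is constant and satisfies $|\bar v-\omega/2|\le2/L$.

The density is periodic in time, so the same net number of atoms crosses every section during one revolution. That number is $(\nu/\pi)\,\bar v\,(2\pi/|\omega|)$. It differs from $\nu\,{\rm sgn}\,\omega$ by at most $4\nu/(L|\omega|)$, which proves part (c). ∎
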